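\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Conformal fixed point theorems from the Hodge decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M^n$ be a closed oriented Riemannian manifold, and let $\delta$ be the
diagonal of $X=M\times M$. The Lefschetz formula equates the integral of a
harmonic form over the graph of a map with a sum of local terms at the points
where the graph meets $\delta$. Atiyah and Bott \cite{AB} found such a formula
for every elliptic complex on which the map acts. For the signature complex the
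natural maps are the isometries. Stern \cite[\S4]{S} showed that a signature
formula holds also for conformal correspondences, and even for certain
submanifolds of larger dimension. We recall his theorem in its general form.

Let $n=2m$. Let $E$ be a unitary flat bundle on $M$, identify $\bar E$ with
$E^*$, and put $F=\pi_1^*E\otimes\pi_2^*E^*$. Write $\alpha(x)$ for
$\pi_1^*\alpha$ and $\alpha(y)$ for $\pi_2^*\alpha$. Let $i_W:W^{n+p}\to X$ be a
closed oriented submanifold, and $Q$ a closed $F^*$ valued $p$-form on $W$. One
calls $(W,Q)$ an \emph{extended conformal pair} if
\begin{equation}\label{pair}
Q\wedge i_W^*\big[\alpha(x)\wedge\beta(y)-\ast\alpha(x)\wedge\ast\beta(y)\big]=0
\end{equation}
for all $m$-forms $\alpha,\beta$ on $M$. When $W$ is transverse to $\delta$,
orthogonal projection gives an isomorphism $\Pi_W$ from the normal bundle of
$W\cap\delta$ in $W$ to the normal bundle of $\delta$ in $X$.

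\begin{theorem}[Stern]\label{main}
Let $(W,Q)$ be an extended conformal pair with $W$ transverse to $\delta$. Let
$\{h_i\}$ be an orthonormal basis of the harmonic $E$ valued $m$-forms, and
$\{\omega^j\}$ a local orthonormal coframe on $M$. Then
\begin{equation}\label{formula}
\int_W Q\wedge\sum_i h_i(x)\wedge\bar h_i(y)=
\int_{W\cap\delta}
\frac{\sum_{|I|=m}\langle \tr Q\wedge\omega^I(x)\wedge\omega^I(y),dV_W\rangle}
{\det^{1/2}(2\Pi_W^*\Pi_W)}\,dV_{W\cap\delta}.
\end{equation}
\end{theorem}

The integrand on the right is Stern's $\nu_{sig}(\tr Q,TW)$. He takes $Q$ to be
$F$ valued and contracts with the metric, which amounts to exchanging $E$ and
$E^*$.

The usual analytic proofs of such formulas begin by constructing a kernel whose
behavior at $\delta$ is known. Atiyah and Bott use pseudodifferential operators,
Kotake \cite{K} uses the heat kernel, and Toledo \cite{T} takes residues of a
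parametrix. The local terms can also be obtained by pulling back distributions,
as in Guillemin and Sternberg \cite{GS}; see \cite{HM} for a recent treatment by
wave front sets. The only proof of Theorem \ref{main} that we know is Stern's.
It expands the heat kernel in eigenforms to show that an integral over $W$ is
independent of time. It then evaluates the small time limit by means of a
recursively constructed resolvent parametrix, a contour integral, and a remainder
estimate.

In this note we prove Theorem \ref{main} with a bump function in place of the
heat kernel. No parametrix, eigenform expansion, or symbol calculus is needed,
and the only elliptic theory we quote is the Hodge theorem. The local term comes
from a change of variables. The global term comes from the Hodge decomposition on
$X$ and the identity
$(\Delta\alpha,\beta)=(d\alpha,d\beta)+(d^*\alpha,d^*\beta)$. Since a bump
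function solves no equation, there is an error term, but we never have to compute
it. It tends to zero weakly on $X$, and a commutator argument shows that its
integral over $W$ then tends to zero too.

Several of the ideas are borrowed. The way in which (\ref{pair}) is used, to kill
an exact form together with its Hodge dual, is Stern's; he relates it to a lemma
of Chern, Hirzebruch, and Serre. The K\"unneth decomposition of the diagonal is
the classical route to the de Rham and Dolbeault formulas
(\cite[Ch.~3, \S4]{GH}; see \cite{Tu} for smooth correspondences). The continuity
of a transverse trace on suitably bounded families of kernels goes back to
\cite{AB}. The bounds we use are those that define conormal distributions
\cite[\S18.2]{H}, but we need no result from that theory.

We first fix notation and state two analytic facts. We illustrate them on the de
Rham and Dolbeault complexes, in a section that is not needed later, and then
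prove Theorem \ref{main}. The two facts are proved in an appendix.

\section{The diagonal}

We write $\langle\cdot,\cdot\rangle$ for pointwise inner products,
$(\cdot,\cdot)$ for $L^2$ inner products, and $L^2_s$ for Sobolev spaces. We use
the Hodge theorem in the following form \cite[Ch.~III, \S5]{LM}. A formally self
adjoint second order elliptic operator $\Delta$ on a closed manifold has a finite
dimensional kernel consisting of smooth sections. If $H$ is the orthogonal
projection onto this kernel, there is a self adjoint operator $G$, bounded from
$L^2_s$ to $L^2_{s+2}$ for every integer $s$, with
\begin{equation}\label{hodge}
G\Delta=\Delta G=I-H,\qquad GH=0.
\end{equation}
A differential operator that commutes with $\Delta$ preserves its kernel and its
image, and so commutes with $G$.

Below, $H$ and $G$ belong to the Laplacian $\Delta=\Delta_x+\Delta_y$ on $F$
valued forms on $X$. By a \emph{product form} we mean
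$\alpha(x)\wedge\bar\beta(y)$, where $\alpha$ and $\beta$ are smooth $E$ valued
forms on $M$. The product forms span a $C^\infty$ dense subspace, and those with
$\alpha$ and $\beta$ harmonic span $\ker\Delta$.

Let $r(x,y)$ be the distance function of $M$. Choose $\rho\in C_c^\infty(\IR)$
with $\int_{\IR^n}\rho(|z|^2)\,dz=1$, and set
$$\rho_\ep=\ep^{-n}\rho(r^2/\ep^2).$$
We take $\ep>0$ small, so that $\rho_\ep$ is smooth on $X$. All limits are as
$\ep\to0$.

\begin{proposition}\label{local}
If $W\subset X$ is a closed submanifold transverse to $\delta$, and
$\phi\in C^\infty(W)$, then
$$\int_W\rho_\ep\phi\,dV_W\longrightarrow
\int_{W\cap\delta}\frac{\phi}{\det^{1/2}(2\Pi_W^*\Pi_W)}\,dV_{W\cap\delta}.$$
For $W=X$ the limit is $\int_M\phi(x,x)\,dV_M$.
\end{proposition}

\begin{proposition}\label{error}
Let $u_\ep$ be a finite sum of terms $D(\rho_\ep\sigma)$, where the differential
operators $D$ and the smooth $F$ valued forms $\sigma$ do not depend on $\ep$.
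Suppose that $(\psi,u_\ep)\to0$ for every product form $\psi$. Then
$$\int_WQ\wedge Gu_\ep\longrightarrow0$$
for every closed oriented submanifold $W$ transverse to $\delta$ and every smooth
$F^*$ valued form $Q$ on $W$.
\end{proposition}

\section{Gauss Bonnet and Riemann Roch}

The formulas of this section are known. We treat two cases together. In the
first, $D=d$, $E$ is unitary flat, and $A^q$ denotes the $E$ valued $q$-forms. In
the second, $M$ is a hermitian complex manifold, $D=\db$, $E$ is hermitian
holomorphic, and $A^q$ denotes the $E$ valued $(0,q)$-forms. In both cases
$\Delta=DD^*+D^*D$. Let $W^{n+p}$ be closed, oriented, and transverse to
$\delta$, and let $Q$ be an $F^*$ valued $p$-form on $W$ with $DQ=0$. In the
second case we require $W$ to be complex and $Q$ to have type $(p/2,p/2)$.

Along $\delta$ set $\kappa=\sum_{q,a}(-1)^q\phi^q_a(x)\wedge\ast\bar\phi^q_a(y)$,
where $\{\phi^q_a\}_a$ is a local orthonormal frame for $A^q$. Extend $\kappa$
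smoothly to $X$, preserving the type of each summand, and put
$\kappa_\ep=\rho_\ep\kappa$. For $\beta\in A^q$ we have
$D^*{\ast\bar\beta}=(-1)^{q+1}{\ast\overline{D\beta}}$. Hence for
$\alpha\in A^{q+1}$, Proposition \ref{local} gives
$$(\alpha(x)\wedge\ast\bar\beta(y),D\kappa_\ep)\longrightarrow
(-1)^q\big[(D^*\alpha,\beta)-(\alpha,D\beta)\big]=0.$$
Product forms of other types are orthogonal to $D\kappa_\ep$. So Proposition
\ref{error} applies to $u_\ep=D^*D\kappa_\ep$. Now integrate
$$\kappa_\ep=H\kappa_\ep+D(D^*G\kappa_\ep)+Gu_\ep$$
against $Q$ over $W$. The second term on the right contributes zero by Stokes'
theorem, and the third contributes zero in the limit. Proposition \ref{local}
evaluates the other two terms. With $\{h^q_i\}_i$ an orthonormal basis of the
harmonic forms in $A^q$, the result is
\begin{equation}
\int_WQ\wedge\sum_{q,i}(-1)^qh^q_i(x)\wedge\ast\bar h^q_i(y)=
\int_{W\cap\delta}\frac{\langle Q\wedge\kappa,dV_W\rangle}
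{\det^{1/2}(2\Pi_W^*\Pi_W)}\,dV_{W\cap\delta}.
\end{equation}
These are the Gauss Bonnet and Riemann Roch formulas with coefficients of
\cite{S}, for smooth $W$, normalized as in the appendix of that paper.

\section{Signature}

We return to the setting of Theorem \ref{main}. Bidegrees on $X$ now refer to the
two factors, and $d=d_x+d_y$. On forms of bidegree $(m,m)$ and $(m-1,m-1)$
respectively, define a bundle map $\tau$ and a differential operator $P$ by
$$\tau\big(\alpha(x)\wedge\bar\beta(y)\big)=\ast\alpha(x)\wedge\ast\bar\beta(y),
\qquad
P\big(\alpha(x)\wedge\bar\beta(y)\big)=d\alpha(x)\wedge d\bar\beta(y).$$
Thus $\tau$ is a self adjoint involution, and $Pa=(-1)^{m-1}d(d_ya)$ is exact.
Both operators commute with $\Delta$. Condition (\ref{pair}) is pointwise and
linear, so it gives $Q\wedge i_W^*\tau b=Q\wedge i_W^*b$ for every $F$ valued
form $b$ of bidegree $(m,m)$. Since $Q$ is closed, Stokes' theorem yields
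\begin{equation}\label{stokes}
\int_WQ\wedge(1+\tau)Pa=2\int_WQ\wedge Pa=0
\end{equation}
for every smooth $a$ of bidegree $(m-1,m-1)$.

Let $\{e_c\}$ be a local unitary frame of $E$. Along $\delta$, the form
$$\sigma^q=\sum_{|I|=q}\omega^I(x)\wedge\omega^I(y)\otimes
\sum_ce_c(x)\otimes\bar e_c(y)$$
does not depend on the frames. Extend it in any way to a smooth form of bidegree
$(q,q)$ on $X$, and put $k^q_\ep=\rho_\ep\sigma^q$. For $E$ valued $q$-forms
$\alpha,\beta$, Proposition \ref{local} with $W=X$ gives
\begin{equation}\label{identity}
(\alpha(x)\wedge\bar\beta(y),k^q_\ep)\longrightarrow(\alpha,\beta).
\end{equation}
In particular, in the finite dimensional space $\ker\Delta$,
\begin{equation}\label{harmonic}
Hk^m_\ep\longrightarrow\sum_ih_i(x)\wedge\bar h_i(y).
\end{equation}

Let $\psi=\alpha(x)\wedge\bar\beta(y)$ have bidegree $(m,m)$. Moving each
operator onto $\psi$ and using (\ref{identity}), we find
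\begin{align*}
(\psi,Pk^{m-1}_\ep)&\longrightarrow(d^*\alpha,d^*\beta),\\
(\psi,\tau Pk^{m-1}_\ep)&\longrightarrow
(d^*{\ast\alpha},d^*{\ast\beta})=(d\alpha,d\beta),\\
(\psi,\Delta k^m_\ep)&\longrightarrow
(\Delta\alpha,\beta)+(\alpha,\Delta\beta)
=2(d^*\alpha,d^*\beta)+2(d\alpha,d\beta).
\end{align*}
Therefore the form
$$u_\ep=\Delta k^m_\ep-2(1+\tau)Pk^{m-1}_\ep,$$
which has bidegree $(m,m)$, satisfies the hypothesis of Proposition \ref{error}.
Applying $G$ to its definition gives an identity of smooth forms,
\begin{equation}\label{split}
k^m_\ep=Hk^m_\ep+2(1+\tau)PGk^{m-1}_\ep+Gu_\ep.
\end{equation}

Integrate (\ref{split}) against $Q$ over $W$. By Proposition \ref{local}, the
left side tends to the right side of (\ref{formula}). By (\ref{harmonic}), the
first term on the right tends to the left side of (\ref{formula}). The second
term vanishes by (\ref{stokes}), and the third tends to zero by Proposition
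\ref{error}. This proves Theorem \ref{main}.\qed

\medskip
Now take $E$ trivial, $p=0$, $Q=1$, and the $h_i$ real. Let $V^n\subset X$ be
locally the graph of a conformal map $f$. On $m$-forms we have
$\ast\alpha\wedge\ast\gamma=\alpha\wedge\gamma$, and $f^*\ast=\pm\ast f^*$
according as $f$ preserves or reverses orientation. So (\ref{pair}) holds on the
components of $V$ where $f$ preserves orientation. On the other components
$i_V^*\tau=-i_V^*$. There both sides of (\ref{formula}) vanish, because
$\sum_ih_i(x)\wedge h_i(y)$ and $\sigma^m|_\delta$ are $\tau$ invariant. We
obtain Stern's formula for conformal correspondences.

\begin{corollary}
Let $V^n\subset X$ be a closed oriented submanifold transverse to $\delta$.
Suppose that $V$ is locally the graph of a conformal map, or that $(V,1)$
satisfies (\ref{pair}). Then
$$\int_V\sum_ih_i(x)\wedge h_i(y)=
\sum_{(b,b)\in V\cap\delta}\nu_{sig}(1,T_{(b,b)}V).$$
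\end{corollary}

\section{Appendix: limits along transverse submanifolds}

\begin{proof}[Proof of Proposition \ref{local}]
Let $S=W\cap\delta$. By transversality and compactness, $\rho_\ep|_W$ is
supported within distance $O(\ep)$ of $S$, and it vanishes for small $\ep$ if $S$
is empty. Use the exponential map of $W$ to write the points of the support as
$\exp_b(\ep\xi)$, with $b\in S$ and $\xi$ in a fixed ball of the $n$ dimensional
normal space $N_b$ of $S$ in $W$. Uniformly in $b$ and $\xi$, we have
$\ep^{-n}dV_W\to d\xi\,dV_S$ and
$$\ep^{-2}r^2(\exp_b\ep\xi)\longrightarrow
|d\pi_1\xi-d\pi_2\xi|^2=2|\Pi_W\xi|^2.$$
The integral therefore tends to
$\int_S\phi(b)\int_{N_b}\rho(2|\Pi_W\xi|^2)\,d\xi\,dV_S$. By a linear change of
variables, the inner integral is $\det^{-1/2}(2\Pi_W^*\Pi_W)$. For $W=X$ we have
$\Pi_W=I$ and $dV_\delta=2^{n/2}dV_M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{error}]
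By Proposition \ref{local}, $u_\ep$ converges as a distribution. The limit
vanishes on product forms, so it is zero. Since $G$ is self adjoint and preserves
smooth forms, $w_\ep:=Gu_\ep$ also tends to zero as a distribution. To restrict
this convergence to $W$, we bound the derivatives of $w_\ep$ tangent to $\delta$.

Fix a connection $\nabla$ on the bundle of $F$ valued forms. A \emph{word} is an
operator $A=\nabla_{Z_1}\cdots\nabla_{Z_l}$, $l\ge0$, where the $Z_i$ are vector
fields on $X$ that are tangent to $\delta$ at the points of $\delta$. Call a
family $f_\ep$ of smooth forms \emph{tame} if there is a single integer $s$ such
that, for each word $A$, the family $Af_\ep$ is bounded in $L^2_s$. Since
$\nabla_Z$ has scalar principal symbol, the commutator $[\nabla_Z,D]$ with a
differential operator $D$ has order at most that of $D$. By induction on $l$,
\begin{equation}\label{commute}
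AD=DA+\sum_jD_jA_j,
\end{equation}
where the $D_j$ have order at most that of $D$, and the $A_j$ are words shorter
than $A$. In particular, differential operators preserve tameness.

\smallskip
\emph{Step 1: $u_\ep$ is tame.} A vector field tangent to $\delta$ preserves the
smooth functions that vanish to second order on $\delta$, and $r^2$ is such a
function near $\delta$. Hence $A(\rho_\ep\sigma)$ is a finite sum of terms
$$\ep^{-n-2j}\rho^{(j)}(r^2/\ep^2)\,f_1\cdots f_j\,\sigma',$$
where $\sigma'$ and the $f_i$ are smooth and independent of $\ep$, and
$f_i=O(r^2)$. Each term is $O(\ep^{-n})$ and is supported in a set of volume
$O(\ep^n)$. It is thus bounded in $L^1$, and so in $L^2_{-n-1}$, because
$L^2_{n+1}\subset C^0$ in dimension $2n$. So $\rho_\ep\sigma$ is tame, and hence
so is $u_\ep$.

\smallskip
\emph{Step 2: $w_\ep$ is tame.} Let $s$ be an exponent for $u_\ep$. It serves
also for $\Delta w_\ep=u_\ep-Hu_\ep$, since $Hu_\ep$ is bounded in the finite
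dimensional space $\ker\Delta$. We show by induction on the length of $A$ that
$Aw_\ep$ is bounded in $L^2_{s+2}$. For the empty word this is the boundedness of
$G$. For a longer word, (\ref{hodge}) and (\ref{commute}) give
$$Aw_\ep=HAw_\ep+G\Big(A\Delta w_\ep-\sum_jD_jA_jw_\ep\Big),$$
with $D_j$ of order at most two. The first term tends to zero in $\ker\Delta$,
because $w_\ep\to0$ as a distribution. The expression in parentheses is bounded
in $L^2_s$ by the induction hypothesis. This completes the induction.

\smallskip
\emph{Step 3: restriction to $W$.} Near any point of $W$ there are coordinates
$(t,v)$ on $X$ in which $W=\{v=0\}$ and the fields $\partial/\partial v_i$ are
tangent to $\delta$. Away from $\delta$ the second condition is vacuous. At a
point of $W\cap\delta$, transversality lets us take $t_1,\dots,t_n$ to be
defining functions of $\delta$. By a partition of unity, it suffices to show that
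$$\int g_\ep(t,0)\,dt\longrightarrow0,$$
where $g_\ep$ is a component of $w_\ep$ in such a chart, multiplied by a fixed
smooth function of compact support. Set
$$\hat g_\ep(\eta)=\iint g_\ep(t,v)e^{-2\pi i\eta\cdot v}\,dt\,dv.$$
For each $\eta$ this tends to zero, since $w_\ep\to0$ as a distribution. By Step
2 there is an integer $N\ge0$ such that $\partial_v^\gamma g_\ep$ is bounded in
$L^2_{-N}$ for every multiindex $\gamma$. The product of
$e^{-2\pi i\eta\cdot v}$ with a fixed cutoff function has $L^2_N$ norm
$O((1+|\eta|)^N)$. Pairing the two gives
$$|\eta^\gamma\hat g_\ep(\eta)|\le C_\gamma(1+|\eta|)^N.$$
As $N$ does not depend on $\gamma$, the functions $\hat g_\ep$ decrease rapidly,
uniformly in $\ep$. By Fourier inversion and dominated convergence,
\[\int g_\ep(t,0)\,dt=\int\hat g_\ep(\eta)\,d\eta\longrightarrow0.\qedhere\]
\end{proof}

\noindent{\bf Example}: Suppose that near $(b,b)$ the submanifold $V$ is the
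graph $\{(x,f(x))\}$, oriented by $x$, and that $df_b=\mu R$. Here $\mu>0$, and
$R$ rotates the plane of $v_{2j-1},v_{2j}$ through the angle $\theta_j$, for an
oriented orthonormal basis $\{v_j\}$ dual to $\{\omega^j\}$. We have
$$\sum_{|I|=m}\omega^I(x)\wedge\omega^I(y)=
\frac{(-1)^{m(m-1)/2}}{m!}\Big(\sum_j\omega^j(x)\wedge\omega^j(y)\Big)^m,$$
and the $2$-form in parentheses pulls back at $b$ to
$-2\mu\sum_j\sin\theta_j\,\omega^{2j-1}\wedge\omega^{2j}$. Computing in the basis
$(v_j,df_bv_j)$ of $T_{(b,b)}V$ multiplies the numerator and the denominator of
$\nu_{sig}$ by the same factor, and the denominator becomes $|\det(I-df_b)|$.
Hence
$$\nu_{sig}(1,T_{(b,b)}V)=(-1)^{m(m+1)/2}\prod_{j=1}^m
\frac{2\mu\sin\theta_j}{1-2\mu\cos\theta_j+\mu^2}.$$
When $n$ is divisible by four, this is the cotangent formula of \cite[\S4]{S}.

\begin{thebibliography}{HM}

\bibitem[AB]{AB} M.~F. Atiyah and R.~Bott, \emph{A Lefschetz fixed point formula
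for elliptic complexes, I, II}, Ann. of Math. \textbf{86} (1967), 374--407;
\textbf{88} (1968), 451--491.

\bibitem[GH]{GH} P.~Griffiths and J.~Harris, \emph{Principles of Algebraic
Geometry}, Wiley, 1978.

\bibitem[GS]{GS} V.~Guillemin and S.~Sternberg, \emph{Geometric Asymptotics},
Amer. Math. Soc., 1977.

\bibitem[H]{H} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators III}, Springer, 1985.

\bibitem[HM]{HM} L.~Hartmann and G.~A. Mendoza, \emph{An Atiyah-Bott formula for
the Lefschetz number of a singular foliation}, arXiv:2501.05812.

\bibitem[K]{K} T.~Kotake, \emph{The fixed point theorem of Atiyah-Bott via
parabolic operators}, Comm. Pure Appl. Math. \textbf{22} (1969), 789--806.

\bibitem[LM]{LM} H.~B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry},
Princeton Univ. Press, 1989.

\bibitem[S]{S} M.~Stern, \emph{Fixed point theorems from a de Rham perspective},
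arXiv:math/0606564.

\bibitem[T]{T} D.~Toledo, \emph{On the Atiyah-Bott formula for isolated fixed
points}, J. Differential Geom. \textbf{8} (1973), 401--436.

\bibitem[Tu]{Tu} L.~W. Tu, \emph{Lefschetz fixed point theorems for
correspondences}, arXiv:2207.00384.

\end{thebibliography}

\end{document}
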